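# A short proof of contact non-squeezing on homotopy spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uljarević proved that a homotopy sphere bounding a Liouville domain with large symplectic homology contains two smooth balls, one of which cannot be contactly squeezed into the other. We give a short proof that introduces no new invariant. A squeezing would cover the sphere by two Darboux balls. An elementary construction turns such a cover into a Hamiltonian loop of positive slope, and iterating this loop shows that symplectic homology vanishes.

## 1. Introduction

Coefficients are in $\mathbb Z_2$ unless stated otherwise, and gradings on Floer homology are ignored. We include all free homotopy classes of loops in the symplectic homology $SH(W)$. The version built from contractible loops, used in [U], is a direct summand, so our results hold for it too.

Give $\mathbb R^{2n-1}=\mathbb C^{n-1}\times\mathbb R$ the coordinates $(w=x+iy,\,z)$ and the contact form
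$$\alpha_0=dz+\sum_j(x_j\,dy_j-y_j\,dx_j).$$
A *Darboux ball* in a contact manifold is an open subset contactomorphic to an open Euclidean ball centred at the origin.

**Theorem 1.** *Let $n>2$ and let $W$ be a $2n$-dimensional Liouville domain with $SH(W)\neq0$ whose boundary $\Sigma$ is a homotopy sphere. Then there are smoothly embedded closed $(2n-1)$-balls $B_1,B_2\subset\Sigma$ such that no contactomorphism of $\Sigma$ maps $B_1$ into $B_2$. In particular, no contact isotopy squeezes $B_1$ into $B_2$.*

This contains Uljarević's main theorem [U, Theorem 1.4], whose hypothesis is $\dim SH(W)>\sum_{j=1}^{2n}\dim \mathrm H_j(W)$. We deduce it from the following statement.

**Theorem 2.** *Let $W$ be a Liouville domain of dimension $2n\ge4$. If $\partial W$ is the union of two Darboux balls, then $SH(W)=0$.*

*Proof of Theorem 1 from Theorem 2.* Let $U\subset\Sigma$ be a Darboux ball, let $B_2\subset U$ be a smaller concentric closed ball, and put $B_1=\Sigma\setminus\operatorname{int}B_2$. By van Kampen's theorem and excision, $B_1$ is simply connected and has the integral homology of a point. Its boundary is a standard sphere. A compact manifold of dimension at least $5$ with these properties is diffeomorphic to a closed ball [Mi, §9, Propositions A and C].

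If a contactomorphism $\psi$ mapped $B_1$ into $B_2$, we would have $\Sigma=U\cup\psi^{-1}(U)$. This contradicts Theorem 2. ∎

**Ustilovsky spheres.** The Brieskorn manifolds $\Sigma(p,2,\dots,2)$ of dimension $4m+1\geq 5$, with $p>1$ and $p\equiv\pm1 \pmod 8$, are spheres. Each bounds its Milnor fibre, which contains a Lagrangian vanishing sphere. A Liouville domain containing a closed exact Lagrangian has $SH\ne0$ ([V]; see [KK] for these examples). So Theorem 1 also gives [U, Theorem 1.2], without the spectral sequence computation used there.

### Previous proofs

- The original proof [U] constructs selective symplectic homology. It computes this invariant for a Darboux polydisc and estimates it for the complement of a transverse circle.
- Sun, Uljarević and Varolgunes [SUV] prove a contact big fibre theorem under the hypothesis $SH(W)\ne0$, and deduce non-squeezing on Ustilovsky spheres. They use symplectic cohomology with supports, its vanishing on displaceable sets, and its Mayer–Vietoris property.
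- Uljarević and Zhang [UZ], and Djordjević, Uljarević and Zhang [DUZ], reprove the big fibre theorem using Floer-theoretic spectral invariants and contact quasi-states. As noted in [DUZ], it gives a non-displaceable proper closed subset of $\partial W$ whenever $SH(W)\neq0$. So the weaker hypothesis in Theorem 1 was already known to suffice.
- Arlove [A] proves a big fibre theorem for strongly orderable contact manifolds by constructing spectral selectors and then a quasi-state. To apply it here, one must also establish strong orderability by Floer theory [CCD].

### What is new

The contribution of this paper is the proof, and specifically the observation that *a squeezing itself produces a positive loop* (Proposition 5). That step uses only cut-off functions, rotations and dilations. What remains is a dimension count using the basic properties of Hamiltonian Floer homology. We need no selective or relative homology, no Mayer–Vietoris sequence, no spectral invariant and no quasi-state, and we use no result of [U].

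Several ideas are borrowed. The scheme of splitting the Reeb flow in two, shortening each piece by a contraction, and closing up to a positive loop is due to Hedicke and Shelukhin [HS], who apply it to open books. The length we use is a variant of Shelukhin's norm [Sh]. Reeb-invariant cut-offs near a transverse circle already appear in [U]. That positive loops constrain symplectic homology goes back to Seidel [Se] and Ritter [R2], and Proposition 6 is known ([MU], [CHK]; see also [CCD]). We prove all of these steps in the form needed.

## 2. Hamiltonians with a slope

Let $\Sigma=\partial W$ and let $(\hat W,\lambda)$ be the completion of $W$. Any positive contact form $\alpha$ on $\Sigma$, with Reeb field $R$, gives coordinates $\Sigma\times(0,\infty)\subset\hat W$ in which $\lambda=r\alpha$. We use the convention $d\lambda(X_H,\cdot)=-dH$, so that $X_r=R$.

A Hamiltonian $H_t$ on $\hat W$ has *slope* $h_t\colon\Sigma\to\mathbb R$ if $H_t=rh_t$ outside a compact set. All Hamiltonians on $\hat W$ below are assumed to have a slope. This class of Hamiltonians, and the pointwise order on slopes, do not depend on $\alpha$.

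For a contactomorphism $a$ with $a^*\alpha=\kappa\alpha$ and $\kappa>0$, put
$$a_*h=(\kappa h)\circ a^{-1}.$$
We say that a diffeomorphism $A$ of $\hat W$ *lifts* $a$ if $A(x,r)=(a(x),r/\kappa(x))$ for large $r$. The flow $\phi^H_t$ is complete, and it lifts the contact isotopy $\varphi^h_t$ whose vector field $Y_t$ satisfies $\alpha(Y_t)=h_t$. Every contact isotopy starting at the identity arises in this way, by cutting off $rh_t$.

Let $F,H$ have slopes $f,h$, and let $A$ be a symplectomorphism lifting $a$. The usual formulas give:

$$\phi^F_t\phi^H_t\ \text{ is generated by }\ (F\#H)_t=F_t+H_t\circ(\phi^F_t)^{-1},\ \text{ of slope }\ f_t+(\varphi^f_t)_*h_t; \tag{1}$$

$$A\phi^H_tA^{-1}\ \text{ is generated by }\ H_t\circ A^{-1},\ \text{ of slope }\ a_*h_t. \tag{2}$$

The time-one maps $\phi_1^H$ form a group $\mathcal G$. For $\Phi\in\mathcal G$ define
$$\|\Phi\|=\inf\Big\{\max_{[0,1]\times\Sigma}|h| \;:\; \phi^H_1=\Phi,\ H\text{ has slope }h\Big\}.$$

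The infimum is unchanged if we require $H_t=0$ for $t$ near $0$ and $1$. Indeed, we can replace $H_t$ by $\beta'(t)H_{\beta(t)}$, where $\beta$ equals $0$ near $0$, equals $1$ near $1$, and satisfies $0\le\beta'\le1+\varepsilon$. Moreover,
$$\|\Phi\Phi'\|\le\|\Phi\|+\|\Phi'\|. \tag{3}$$
To see this, take such Hamiltonians $H,H'$ for $\Phi,\Phi'$, with slopes bounded in absolute value by $c,c'>0$. Run $H'$ at speed $(c+c')/c'$ and then $H$ at speed $(c+c')/c$. The total time is $1$, and the slope is bounded by $c+c'$.

## 3. Two Darboux balls give a positive loop

We identify a Darboux ball $U\subset\Sigma$ with its Euclidean model. We may assume that the identification preserves coorientations, since $(w,z)\mapsto(\bar w,-z)$ changes the sign of $\alpha_0$.

The dilations $\delta_s(w,z)=(e^{-s}w,e^{-2s}z)$ satisfy $\delta_s^*\alpha_0=e^{-2s}\alpha_0$. Let $D\subset U$ be a concentric closed ball. Multiply the contact Hamiltonian of $\delta_s$ by a cut-off function that is compactly supported in $U$ and equals $1$ near $D$. Since $\delta_s(D)\subset D$ for $s\ge0$, the resulting contact flow $a_s$ of $\Sigma$ satisfies
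$$a_s|_D=\delta_s|_D\qquad\text{for all }s\ge0. \tag{4}$$

**Lemma 3.** *If $\dim\Sigma\ge3$ and $\Sigma$ is the union of two Darboux balls, then there are a positive contact form $\alpha$ and a function $h\colon\Sigma\to\mathbb R$ such that $dh(R)=0$ and each of $h$ and $1-h$ is supported in a Darboux ball.*

*Proof.* Let $U,V$ be the two balls. The set $U^*=U\cap\{w\ne0\}$ is non-empty because $n\geq2$. On $U^*$, the rotation $(w,z)\mapsto(e^{it}w,z)$ preserves the contact form $\alpha_0/|w|^2$, and this form takes the value $1$ on the generator of the rotation. So the rotation is its Reeb flow.

Choose a rotation-invariant function $h$ that has compact support in $U^*$ and equals $1$ on a non-empty open set $O$. Choose a positive contact form $\alpha$ on $\Sigma$ that equals $\alpha_0/|w|^2$ near $\operatorname{supp}h$. Then $dh(R)=0$ everywhere, and $\operatorname{supp}h\subset U$.

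The compact set $K=\Sigma\setminus V$ lies in some concentric closed ball $D\subset U$. Contactomorphisms act transitively on each component of $\Sigma$, so some contactomorphism $b$ takes the centre of $U$ into $O$. By (4), the contactomorphism $\psi=b\circ a_s$ maps $K$ into $O$ for large $s$. Hence
$$\operatorname{supp}(1-h)\subset\Sigma\setminus O\subset\psi(V),$$
and $\psi(V)$ is a Darboux ball. ∎

**Lemma 4.** *Let $H$ be autonomous, with slope $h$ supported in a Darboux ball $U$. Then $\|\phi^H_t\|/|t|\to0$ as $|t|\to\infty$.*

*Proof.* Choose a concentric closed ball $D\subset U$ containing $\operatorname{supp}h$, and let $a_s$ be as in (4). Write $\alpha=u\alpha_0$ on $U$. On $D$ we have
$$a_s^*\alpha=e^{-2s}\,\frac{u\circ\delta_s}{u}\,\alpha,$$
and this conformal factor tends to $0$ uniformly on $D$ as $s\to\infty$. So, given $\varepsilon>0$, we can fix $s$ with $|(a_s)_*h|\le\varepsilon$.

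Fix $A\in\mathcal G$ lifting $a_s$. By (2), $\|A\phi^H_tA^{-1}\|\le\varepsilon|t|$. By (3),
$$\|\phi^H_t\|\le\|A^{-1}\|+\varepsilon|t|+\|A\|.$$
Since $A$ does not depend on $t$ and $\varepsilon$ was arbitrary, the lemma follows. ∎

**Proposition 5.** *If $\dim\Sigma\ge3$ and $\Sigma$ is the union of two Darboux balls, then there is a $1$-periodic Hamiltonian $F$ on $\hat W$ with strictly positive slope and $\phi^F_1=\mathrm{id}$.*

*Proof.* Use $\alpha$ and $h$ from Lemma 3. Let $\chi$ be smooth, with $\chi(r)=0$ for $r\le1$ and $\chi(r)=r$ for $r\ge2$. Put
$$P=\chi(r),\qquad P_1=hP,\qquad P_2=(1-h)P,$$
extended by zero to $\hat W$. Since $X_P=\chi'(r)R$ and $dh(R)=0$, we have $\{P_1,P_2\}=\{P_1,P\}=0$. Therefore
$$\phi^P_t=\phi^{P_1}_t\phi^{P_2}_t.$$

Lemma 4 applies to both factors, so (3) gives $\|\phi^P_{-T}\|<T$ for some large $T>0$. Thus there is a Hamiltonian $G$, vanishing for $t$ near $0$ and $1$, such that $\phi^G_1=\phi^P_{-T}$ and its slope $g$ satisfies $|g|<T$.

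Put $F=(TP)\#G$. Then $\phi^F_1=\phi^P_T\phi^P_{-T}=\mathrm{id}$. Near $t=0$ and $t=1$ we have $F_t=TP$, so $F$ extends smoothly and $1$-periodically in $t$. The Reeb flow $\rho_t$ preserves $\alpha$, so by (1) the slope of $F$ is
$$T+g_t\circ\rho_{-Tt}>0. \qquad ∎$$

## 4. A positive loop forces symplectic homology to vanish

Call a $1$-periodic Hamiltonian $H$ of slope $h$ *admissible* if the fixed points of $\phi^H_1$ are non-degenerate and $\varphi^h_1$ has no fixed points. This condition depends only on $\phi^H_1$. We use the following standard facts. Facts (F1) and (F2), for slopes that need not be constant, are established in [MU]; see also [CHK]. This is the same Floer homology from which [U] starts.

**(F1) Definition.** An admissible $H$ has a finite-dimensional Floer homology $HF(H)$. There are functorial continuation maps $HF(H)\to HF(H')$ whenever the slopes satisfy $h\le h'$. The direct limit is $SH(W)$.

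**(F2) Change of variables.** If $F$ is $1$-periodic and $\phi^F_1=\mathrm{id}$, then the substitution $u(s,t)\mapsto\phi^F_t(u(s,t))$ in Floer's equation gives isomorphisms $HF(H)\to HF(F\#H)$ that commute with continuation maps.

**(F3) Small slopes.** For small $\varepsilon>0$, Floer homology at the constant slopes $\pm\varepsilon$ reduces to Morse theory. The continuation map from slope $-\varepsilon$ to slope $\varepsilon$ becomes the natural map $\mathrm H^*(W,\partial W)\to \mathrm H^*(W)$ ([V], [CFO]).

**(F4) Unit.** $SH(W)$ is a unital ring, and the map $c\colon \mathrm H^*(W)\to SH(W)$ from slope $\varepsilon$ to the limit is a unital ring homomorphism [R1].

**Proposition 6.** *If there is a $1$-periodic Hamiltonian $F$ on $\hat W$ with slope $f>0$ and $\phi^F_1=\mathrm{id}$, then $SH(W)=0$.*

*Proof.* For admissible $H$, let $I(H)$ be the image of $HF(H)$ in $SH(W)$. We claim that $I(H)=SH(W)$ for every such $H$.

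The $m$-fold iterate of the loop $\phi^F_t$ is generated by $F^m_t=mF_{mt}$. By (1), the map $H\mapsto F^m\#H$ is a bijection of the set of admissible Hamiltonians, and both it and its inverse preserve the order of slopes. So the isomorphisms (F2) induce an automorphism of $SH(W)$ that carries $I(H)$ onto $I(F^m\#H)$. In particular,
$$\dim I(F^m\#H)=\dim I(H)<\infty\qquad\text{for all }m\geq 1.$$

Fix $H$. The slope of $F^m\#H$ is
$$mf_{mt}+(\varphi^f_{mt})_*h_t\ \ge\ m\min f-C,$$
where $C$ is independent of $m$ because $\varphi^f_t$ is periodic. These slopes eventually exceed any given slope. Hence every finite-dimensional subspace of $SH(W)$ lies in some $I(F^m\#H)$, and so has dimension at most $\dim I(H)$. This proves the claim.

Now take $H$ of slope $-\varepsilon$. By the claim and (F3), the composition
$$\mathrm H^*(W,\partial W)\longrightarrow \mathrm H^*(W)\xrightarrow{\ c\ }SH(W)$$
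is onto. Since $\mathrm H^0(W,\partial W)=0$, it follows that
$$SH(W)=c\big(\mathrm H^{>0}(W)\big). \tag{5}$$
Every element of $\mathrm H^{>0}(W)$ is nilpotent. By (5) and (F4), the unit of $SH(W)$ is nilpotent, so $SH(W)=0$. ∎

Propositions 5 and 6 together prove Theorem 2, and hence Theorem 1.

## 5. Two remarks

**The product is not needed for the original statement.** Equation (5) already gives
$$\dim SH(W)\le\sum_{j=1}^{2n}\dim \mathrm H_j(W),$$
which contradicts the hypothesis of [U, Theorem 1.4]. Fact (F4) serves only to weaken that hypothesis to $SH(W)\ne0$.

**Section 3 does not need a filling.** Let $\Sigma$ be any closed cooriented contact manifold of dimension at least $3$ that is a union of two Darboux balls. In Sections 2 and 3, replace $\mathcal G$ by the universal cover of $\mathrm{Cont}_0(\Sigma)$, and replace each Hamiltonian by its slope. Formulas (1)–(3) and the splitting $\rho_t=\varphi^h_t\varphi^{1-h}_t$ remain valid. The proof of Proposition 5 then gives a positive loop of contactomorphisms that represents the identity of the universal cover, and so is contractible.

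Thus $\Sigma$ is not orderable in the sense of Eliashberg and Polterovich [EP]. Consequently, the conclusion of Theorem 1 holds for every orderable contact homotopy sphere of dimension at least $5$, fillable or not.
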